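\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, dsfont, fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\1}{\mathds{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\Nuc}{\mathsf{Nuc}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Min}{\mathsf{Min}}
\newcommand{\supp}{\mathrm{supp}}
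\newcommand{\Coh}{\mathsf{D}^{\mathrm{b}}_{\mathrm{coh}}}
\newcommand{\hspec}[1]{\mathsf{Spc}^{\mathsf{h}}(#1)}
\newcommand{\rlim}{\varinjlim}

\title{The homological spectrum without compact objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We construct a homological spectrum, and prove a nilpotence theorem, for every rigid stable category, whether or not it is compactly generated. We then compute this spectrum for nuclear modules over any complete non-trivially valued field, such as $\C$ or $\Q_p$. It is the space of minimal left ideals of the semigroup $\beta\N$, and its $2^{2^{\aleph_0}}$ points are separated by idempotent algebras. The same methods show that Balmer's nerves of steel conjecture holds for coherent sheaves on a connected complex manifold if and only if the manifold is compact.
\end{abstract}
\setcounter{tocdepth}{1}
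\tableofcontents

\section{Introduction}
Tensor-triangular geometry attaches two spaces to a rigidly-compactly generated category $\T$. The Balmer spectrum $\mathsf{Spc}(\T^{\mathrm c})$ records when compact objects vanish~\cite{Bal05}. The homological spectrum, built from the residue fields of Balmer--Krause--Stevenson~\cite{BKS}, records when morphisms are $\otimes$-nilpotent~\cite{BalNil}. There is a surjection $\phi$ from the second space to the first, and the nerves of steel conjecture predicted that it is a bijection. This was disproved by Barthel--Hyslop--Ramzi~\cite{BHR} and by Coulembier~\cite{Cou}, in both cases by a free construction over Deligne's interpolation categories. In the other direction, Hyslop~\cite{Hys} proved it for rational categories whose objects are Schur-finite; see also~\cite{BalSchur}.

Both spaces are made out of compact objects, and this keeps many categories beyond their reach. Sheaves on a compact Hausdorff space are rarely compactly generated, and neither are the nuclear modules which serve as quasi-coherent sheaves in the analytic geometry of Clausen--Scholze~\cite{CS, Efi}. These categories are nonetheless \emph{rigid} in the sense of Gaitsgory--Rozenblyum~\cite{GR, Ram}. One can attach spaces to them by means of idempotents, as Aoki does in~\cite{Aoki}, but as far as we know there has been no counterpart of the homological spectrum or of its nilpotence theorem.

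Our starting point is the theorem of Bird--Williamson~\cite{BW}, which describes homological primes as the \emph{simple $\otimes$-closed definable subcategories} of $\T$, or equivalently as the closed points of a quotient of the Ziegler spectrum. Definability can be expressed by closure properties which never mention a compact object. We therefore take their description as the definition of $\hspec{\T}$ for an arbitrary rigid $\T$.

The first analytic test case is the base field $F$ itself. The algebraic derived category of $F$ has one homological prime. Our main theorem shows that the category $\Nuc(F)$ of nuclear modules behaves very differently. Write $\N^*=\beta\N\setminus\N$ for the space of non-principal ultrafilters on $\N$, and $\Min(\N^*)$ for the space of its minimal nonempty closed shift-invariant subsets.

\begin{thm*}[{\ref{main}}]
Let $F$ be $\R$, $\C$, or a complete non-trivially valued non-archimedean field. There is a homeomorphism
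\[\Phi\colon\hspec{\Nuc(F)}\to\Min(\N^*).\]
In particular $\Nuc(F)$ has $2^{2^{\aleph_0}}$ homological primes. The supports of idempotent algebras form a basis of closed sets.
\end{thm*}

So the analytic point has a large spectrum, which does not depend on the field. The last sentence of the theorem is a form of the nerves of steel conjecture for $\Nuc(F)$, with idempotent algebras in the role of the missing compact objects.

Let us describe the ingredients. Without compact objects there are no coherent functors to cut out definable subcategories. In their place we use \emph{pointings}, that is, maps $f\colon\1\to X$. Write $\sD(f)$ for the class of objects $M$ for which $f\otimes M$ is a pure monomorphism.

\begin{thm*}[{\ref{principal}, \ref{nss}, \ref{nilpotence}}]
Let $\T$ be rigid.
\begin{enumerate}
\item The $\otimes$-closed definable subcategories of $\T$ are exactly the classes $\sD(f)$, and every nonzero one contains a homological prime.
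\item If $y\colon Y\to Z$ vanishes at every homological prime and $t\colon X\to Y$ is trace class, then $yt$ is $\otimes$-nilpotent.
\end{enumerate}
\end{thm*}

This reduces the computation of $\hspec{\T}$ to deciding which tensor products of pointings vanish. In $\Nuc(F)$ a pointing comes from a homology class in a complex of Banach spaces. The interesting classes are the limits of boundaries which are not boundaries. In Section~\ref{sec:field} we attach to such a class the set of scales at which it resists approximation. A class is $\otimes$-nilpotent precisely when it does not resist on arbitrarily long intervals of scales, and this is how the dynamics of the shift enters.

The same mechanism operates in compactly generated categories, where it settles the nerves of steel conjecture for complex manifolds. In particular the conjecture already fails for coherent sheaves on the complex line.

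\begin{thm*}[{\ref{manifold}}]
Let $M$ be a connected complex manifold. The comparison map $\phi$ for $\Coh(M)$ is bijective if and only if $M$ is compact. If $M$ is not compact, some fibre of $\phi$ has at least $2^{2^{\aleph_0}}$ points.
\end{thm*}

The compact case is a direct application of Hyslop's theorem; the new content is the non-compact case.

\section{Purity and rigidity}\label{sec:background}
We work with $\infty$-categories, and write $[X,Y]$ for the group of homotopy classes of maps.

\subsection{Rigid categories}
Let $\T$ be a presentably symmetric monoidal stable category. A map $t\colon X\to Y$ is \emph{trace class} if there are an object $C$ and maps
\begin{equation}\label{tc}
c\colon\1\to C\otimes Y\quad\text{and}\quad e\colon X\otimes C\to\1\quad\text{with}\quad t=(e\otimes Y)\circ(X\otimes c).
\end{equation}
Composing $t$ with arbitrary maps on either side gives a trace class map with the same $C$. The category $\T$ is \emph{rigid} if $\1$ is compact and $\T$ is generated, as a localising subcategory, by colimits of sequences of trace class maps. We quote one fact about such categories, for which see~\cite{Ram, Efi}. They are dualisable and their compact morphisms are the trace class maps; consequently
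\begin{equation}\label{exhaust}
\text{every object $Y$ is a filtered colimit $\rlim Y_i$ in which each $Y_i\to Y$ is trace class.}
\end{equation}

From now on $\T$ is rigid. We fix an uncountable regular cardinal $\kappa$ such that $\T$ is $\kappa$-compactly generated, and call the $\kappa$-compact objects \emph{small}. Up to equivalence they form a set, and every object is a filtered colimit of small ones.

\begin{lem}\label{detect}
If $M\neq0$ then $[\1,D\otimes M]\neq0$ for some $D\in\T$.
\end{lem}
\begin{proof}
Otherwise every trace class map to $M$ is zero by \eqref{tc}. If $X=\rlim X_n$ is a colimit along trace class maps, the towers $[\Sigma^kX_n,M]$ then have zero transition maps, so $[\Sigma^kX,M]=0$ for all $k$ by the Milnor sequence. Such objects $X$ generate $\T$, so $M=0$.
\end{proof}

\subsection{Pure maps}
We call $u\colon M\to N$ \emph{pure}, and $M$ a pure subobject of $N$, if $[\1,D\otimes M]\to[\1,D\otimes N]$ is injective for every $D\in\T$. Pure maps are closed under composition, filtered colimits, and tensoring with objects. If $vu$ is pure then so is $u$. By Lemma~\ref{detect}, a pure map with nonzero source is nonzero.

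\begin{lem}\label{criterion}
A map $u\colon M\to N$ is pure if and only if $zt=0$ whenever $z\colon Z\to M$ satisfies $uz=0$ and $t\colon Z'\to Z$ is trace class.
\end{lem}
\begin{proof}
Suppose $u$ is pure, and choose $C,c,e$ for $t$ as in \eqref{tc}. The element $(C\otimes z)c$ of $[\1,C\otimes M]$ is killed by $C\otimes u$, so it is zero. As $zt$ factors through $Z'\otimes(C\otimes z)c$, we get $zt=0$.

Conversely, let $z\colon Z\to M$ be the fibre of $u$ and write $Z=\rlim Z_i$ as in \eqref{exhaust}. An element of $[\1,D\otimes M]$ killed by $u$ lifts to $D\otimes Z$, and hence to some $D\otimes Z_i$. It vanishes because $Z_i\to M$ is zero.
\end{proof}

\begin{defn}
A full subcategory of $\T$ is \emph{$\otimes$-closed definable} if it is closed under products, filtered colimits, pure subobjects, and tensoring with arbitrary objects. A \emph{homological prime} of $\T$ is a minimal nonzero such subcategory. We write $\hspec{\T}$ for the collection of homological primes.
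\end{defn}

\subsection{The compactly generated case}\label{sec:cg}
Suppose $\T$ is rigidly-compactly generated. Then purity may be tested on compact $D$, so our pure maps are the usual pure monomorphisms. The first three closure properties characterise definable subcategories by a theorem of Laking~\cite{Lak}. Wagstaffe~\cite{Wag} gave an order-reversing bijection between $\otimes$-closed definable subcategories and Serre $\otimes$-ideals of $\mathsf{mod}(\T^{\mathrm c})$. It identifies $\hspec{\T}$ with Balmer's set of maximal Serre $\otimes$-ideals, and by~\cite[\S4]{BW} the comparison map becomes
\begin{equation}\label{phi}
\phi(\mc P)=\{Z\in\T^{\mathrm c}: Z\otimes M=0\text{ for all }M\in\mc P\}.
\end{equation}

\section{Pointings and definable subcategories}\label{sec:pointings}
In this section we describe all $\otimes$-closed definable subcategories of a rigid category, and derive a criterion for recognising its homological spectrum.

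\subsection{Definability by a single pointing}
For a pointing $f\colon\1\to X$ and a set $\mc F$ of pointings, put
\[\sD(f)=\{M\in\T: f\otimes M\text{ is pure}\},\qquad \sD(\mc F)=\bigcap_{f\in\mc F}\sD(f).\]

\begin{lem}
The class $\sD(f)$ is $\otimes$-closed definable.
\end{lem}
\begin{proof}
Closure under tensoring and filtered colimits is clear. If $L\to M$ is pure and $M\in\sD(f)$, the pure composite $L\to M\to X\otimes M$ factors through $f\otimes L$, so $L\in\sD(f)$. For products we use Lemma~\ref{criterion}. Let $M_j\in\sD(f)$, let $z\colon Z\to\prod M_j$ be killed by $f\otimes\prod M_j$, and let $t\colon Z'\to Z$ be trace class. Each component $z_j$ is killed by $f\otimes M_j$, so $z_jt=0$ for all $j$. Hence $zt=0$.
\end{proof}

The converse is where rigidity matters most. The pointings it produces play the part of Balmer's weak rings~\cite{BalSupp}.

\begin{thm}\label{principal}
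Every $\otimes$-closed definable subcategory $\mc D$ equals $\sD(\eta)$ for some pointing $\eta\colon\1\to W$ with $W\in\mc D$.
\end{thm}
\begin{proof}
Call a map $g\colon Y\to\1$ \emph{negligible} if $ug=0$ for all $u\colon\1\to M$ with $M\in\mc D$. For each equivalence class of non-negligible maps $g$ with small source, choose $u_g\colon\1\to M_g$ with $M_g\in\mc D$ and $u_gg\neq0$. Let
\[\eta=(u_g)\colon\1\to W=\prod_gM_g.\]
Then $W\in\mc D$, and any $g$ with small source and $\eta g=0$ is negligible. If $N\in\sD(\eta)$, then $N$ is a pure subobject of $W\otimes N\in\mc D$. Thus $\sD(\eta)\subseteq\mc D$.

For the other inclusion, since $\mc D$ is $\otimes$-closed it suffices to show that $[\1,M]\to[\1,W\otimes M]$ is injective for all $M\in\mc D$. An element $w$ of the kernel lifts to $\mathrm{fib}(\eta)\otimes M$. By compactness of $\1$ it lifts to $Y\otimes M$ for some negligible $g\colon Y\to\1$ with $Y$ small. By \eqref{exhaust} it lifts further, so that
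\[w=(gt\otimes M)\circ w'\]
for a trace class map $t\colon Y'\to Y$ and some $w'\colon\1\to Y'\otimes M$. As $Y'\otimes M\in\mc D$ we have $w'g=0$, which says that $w'\otimes g=0$. Choose $C,c,e$ for $t$ and put $h=(C\otimes g)c\colon\1\to C$. Then $gt=e\circ(Y'\otimes h)$, so $w$ factors through $w'\otimes h$. This in turn factors through $w'\otimes C\otimes g=0$. Hence $w=0$.
\end{proof}

Call a set of pointings \emph{consistent} if every finite tensor product of its members, with repetitions allowed, is nonzero. The next proof uses the infinite tensor power familiar from~\cite{HopSmith, BalNil}.

\begin{lem}\label{consistent}
A set $\mc F$ of pointings is consistent if and only if $\sD(\mc F)\neq0$.
\end{lem}
\begin{proof}
If $0\neq M\in\sD(\mc F)$ and $f_1,\dots,f_n\in\mc F$, then $f_1\otimes\dots\otimes f_n\otimes M$ is a composite of pure maps and so is nonzero.

Conversely, suppose $\mc F$ is consistent, and write $X_f$ for the target of $f$. For a finite subset $I$ of $\mc F\times\N$ let $X_I=\bigotimes_{(f,n)\in I}X_f$. Let $E=\rlim_IX_I$, with transition maps given by the pointings. The map $\1\to E$ is nonzero because $\1$ is compact. Suppose that $w\in[\1,D\otimes E]$ and $f\otimes w=0$ for some $f\in\mc F$. For large $I$, the element $w$ lifts to $w_I\in[\1,D\otimes X_I]$ with $f\otimes w_I=0$. Adjoining a new element $(f,n)$ to $I$ then kills $w_I$, so $w=0$. Thus $0\neq E\in\sD(\mc F)$.
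\end{proof}

\subsection{Support and nilpotence}
Define
\[\supp(\mc F)=\{\mc P\in\hspec{\T}:\mc P\subseteq\sD(\mc F)\},\qquad\supp(f)=\supp(\{f\}).\]

\begin{thm}\label{nss}
The homological primes form a set, and every nonzero $\otimes$-closed definable subcategory contains one. Consequently $\supp(\mc F)\neq\emptyset$ if and only if $\mc F$ is consistent. The sets $\supp(f)$ are the closed sets of a quasi-compact $T_1$-topology on $\hspec{\T}$.
\end{thm}
\begin{proof}
Any pointing $\eta$ is a filtered colimit of pointings $\eta_i$ of small objects, and then $\sD(\eta)=\bigcap\sD(\eta_i)$. So by Theorem~\ref{principal}, each $\otimes$-closed definable $\mc D$ equals $\sD(\mc F_{\mc D})$, where $\mc F_{\mc D}$ is the set of equivalence classes of pointings $f$ of small objects with $\mc D\subseteq\sD(f)$. In particular there is only a set of such subcategories.

If $\mc D\neq0$ then $\mc F_{\mc D}$ is consistent, and by Zorn's lemma it lies in a maximal consistent set $\mc F$ of pointings of small objects. We have $0\neq\sD(\mc F)\subseteq\mc D$. If $\mc D'\subseteq\sD(\mc F)$ is nonzero and $\otimes$-closed definable, then $\mc F_{\mc D'}$ is consistent and contains $\mc F$. Hence it equals $\mc F$, and $\mc D'=\sD(\mc F)$. Thus $\sD(\mc F)$ is a homological prime. The second assertion now follows from Lemma~\ref{consistent}.

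By Theorem~\ref{principal}, supports of pointings are closed under arbitrary intersections, and each prime $\mc P=\sD(\eta)$ satisfies $\supp(\eta)=\{\mc P\}$. The zero pointing has empty support. The support of $(f,f')\colon\1\to X\oplus X'$ contains $\supp(f)\cup\supp(f')$. If $\mc P=\sD(\eta)$ lies outside this union, then $(f\otimes\eta)^{\otimes n}=0=(f'\otimes\eta)^{\otimes n}$ for some $n$. Every component of $(f,f')^{\otimes2n}\otimes\eta^{\otimes n}$ then vanishes, so $\mc P$ is not in the support of $(f,f')$. We therefore have a $T_1$-topology. It is quasi-compact because an inconsistent set has a finite inconsistent subset.
\end{proof}

\begin{rem}
In the compactly generated case this is the topology which the closed points inherit from the Ziegler $\otimes$-topology. It is finer than Balmer's topology, and Bird--Williamson replace it in order to recover the latter~\cite[\S4]{BW}. It should be compared with the constructible topology of~\cite{BHR}. Example~\ref{sheaves} shows why we keep it.
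\end{rem}

Say that $y\colon Y\to Z$ \emph{vanishes at $\mc P$} if $[\1,Y\otimes M]\to[\1,Z\otimes M]$ is zero for all $M\in\mc P$.

\begin{cor}\label{nilpotence}
If $y\colon Y\to Z$ vanishes at every homological prime and $t\colon X\to Y$ is trace class, then $(yt)^{\otimes n}=0$ for some $n$.
\end{cor}
\begin{proof}
Choose $C,c,e$ for $t$ and let $f=(C\otimes y)c$. Each prime $\mc P$ contains an object $M$ with $[\1,M]\neq0$ by Lemma~\ref{detect}, and $f\otimes M$ kills this group because $C\otimes M\in\mc P$. So $\supp(f)=\emptyset$, and $f$ is $\otimes$-nilpotent by Theorem~\ref{nss}. Finally $yt$ factors through $X\otimes f$.
\end{proof}

When $\T$ is compactly generated and $Y$ is compact one may take $t$ to be the identity. In view of~\cite[\S3]{BW}, this gives back Balmer's nilpotence theorem~\cite{BalNil}.

\subsection{Recognising the spectrum}
Let $\Omega$ be a compact Hausdorff space with a homeomorphism $s$. A \emph{subflow} is a closed subset $Y$ with $s(Y)=Y$. Let $\Min(\Omega)$ be the set of minimal nonempty subflows. Distinct members are disjoint, and every nonempty subflow contains one. The sets $V(Y)=\{L\in\Min(\Omega):L\subseteq Y\}$, for $Y$ a subflow, are the closed sets of a topology on $\Min(\Omega)$.

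\begin{prop}\label{recognition}
Suppose given a subflow $\sigma(f)\subseteq\Omega$ for each pointing $f$ in $\T$, and write $\sigma(\mc F)=\bigcap_{f\in\mc F}\sigma(f)$. Assume that
\begin{enumerate}
\item a set $\mc F$ is consistent if and only if $\sigma(\mc F)\neq\emptyset$;
\item every subflow has the form $\sigma(\mc F)$.
\end{enumerate}
Then there is a homeomorphism $\Phi\colon\hspec{\T}\to\Min(\Omega)$ with $\supp(\mc F)=\Phi^{-1}V(\sigma(\mc F))$ for all $\mc F$.
\end{prop}
\begin{proof}
Let $\mc P=\sD(\eta)$ be a prime. Since $\supp(\eta)=\{\mc P\}$, Theorem~\ref{nss} and (1) give
\[\mc P\in\supp(\mc F)\iff\sigma(\mc F)\cap\sigma(\eta)\neq\emptyset.\]
In particular $\sigma(\eta)\neq\emptyset$. Suppose it contains minimal subflows $L=\sigma(\mc F)$ and $L'=\sigma(\mc F')$. Then $\mc P\in\supp(\mc F\cup\mc F')$, so $L\cap L'\neq\emptyset$ and $L=L'$. Thus $\sigma(\eta)$ contains a unique minimal subflow $\Phi(\mc P)$, and the displayed condition becomes $\Phi(\mc P)\subseteq\sigma(\mc F)$. This is the stated formula.

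By this formula and (2), the closed sets of $\hspec{\T}$ are exactly the preimages of closed sets. As $\hspec{\T}$ is $T_1$, the map $\Phi$ is injective. It is surjective because the fibre over $L=\sigma(\mc F)$ is $\supp(\mc F)$, which is nonempty by (1).
\end{proof}

\begin{ex}\label{sheaves}
Let $\T$ be the rigid category of $\mathsf D(k)$-valued sheaves on a compact Hausdorff space $\Omega$, where $k$ is a field. Take $s$ to be the identity, and let $\sigma(f)$ be the closed set on which the stalk of $f$ is nonzero. A closed set $Y$ equals $\sigma(\1\to k_Y)$. If $\sigma(\mc F)\neq\emptyset$, a stalk shows that $\mc F$ is consistent. Otherwise there are $f_1,\dots,f_n\in\mc F$ and an open cover $U_1,\dots,U_n$ with $f_i|_{U_i}=0$. Then $f_i$ factors through $k_{\Omega\setminus U_i}$, so $\bigotimes f_i=0$. Hence $\hspec{\T}\cong\Omega$.
\end{ex}

\section{The spectrum of a complete field}\label{sec:field}
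In this section we prove the main theorem. Let $F$ be $\R$, $\C$, or a complete non-trivially valued non-archimedean field. Fix $q\in F$ with $0<|q|\le1/2$, and put $\rho=1/|q|\ge2$.

We give $\N^*$ the homeomorphism induced by $n\mapsto n+1$. Its minimal subflows are the minimal left ideals of $(\beta\N,+)$, and there are $2^{2^{\aleph_0}}$ of them~\cite[Theorem 6.9]{HS}. For $S\subseteq\N$ let $S^*\subseteq\N^*$ be the clopen set of ultrafilters containing $S$. The largest subflow inside it is
\[S^\circ=\bigcap_{r\ge0}\{l\in\N:[l-r,l+r]\subseteq S\}^*,\]
where intervals always consist of integers. Every subflow $Y$ is the intersection of the $S^\circ$ with $Y\subseteq S^*$.

\subsection{Nuclear modules}
For a countable set $I$, let $\ell(I)$ be $\ell^2(I)$ if $F$ is archimedean and $c_0(I)$ otherwise. These spaces and the bounded operators between them form an additive symmetric monoidal category, with $\ell(I)\otimes\ell(J)=\ell(I\times J)$ and $\|A\otimes B\|\le\|A\|\|B\|$. Let $\K$ be the stable symmetric monoidal category of bounded chain complexes of such spaces. Its homotopy classes of maps are the chain homotopy classes.

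We need the following form of the Hahn--Banach theorem. If $p$ is an equivalent norm on $\ell(I)$, non-archimedean when $F$ is, and $v\neq0$, then there is a linear functional $\varphi$ with
\begin{equation}\label{HB}
\varphi(v)=1\quad\text{and}\quad|\varphi(x)|\le2p(x)/p(v)\text{ for all }x.
\end{equation}
In the non-archimedean case this holds because $\ell(I)$ is of countable type~\cite[Theorem 3.16]{vR}.

Call a family $(\lambda_i)_{i\in I}$ in $F$ \emph{rapid} if it tends to zero and, in the archimedean case, $\sum|\lambda_i|^\varepsilon<\infty$ for all $\varepsilon>0$. Every rapid family is a termwise product of two rapid families. An operator is rapid if it factors through a diagonal operator with rapid entries.

\begin{defn}
The category $\Nuc(F)$ is the localising subcategory of $\Ind(\K)$ generated by the colimits of sequences $H_0\to H_1\to\cdots$ of rapid operators.
\end{defn}

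\begin{rem}
For $F=\Q_p$ the generators are the duals of nuclear Fr\'echet spaces, and this is a presentation of the nuclear solid modules of Clausen--Scholze. For $F=\C$ the generators include the overconvergent holomorphic functions on closed polydiscs. See~\cite{CS, Efi, KM} for the condensed and bornological approaches. We use no comparison with them. Our proof applies without change to any rigid localising monoidal subcategory of $\Ind(\K)$ containing $\Nuc(F)$.
\end{rem}

\begin{lem}
The category $\Nuc(F)$ is a monoidal subcategory of $\Ind(\K)$, and it is rigid.
\end{lem}
\begin{proof}
The identity of $F$ is rapid, and so is a tensor product of rapid operators. This gives the first claim, and the unit is compact.

Let $\lambda$ be a rapid diagonal operator on $H=\ell(I)$. Write $\lambda=\mu_1\nu_1$ and $\nu_n=\mu_{n+1}\nu_{n+1}$, with all factors rapid and diagonal. Then $\lambda$ factors through the colimit of the $\mu_n$. So every rapid operator factors through an object of $\Nuc(F)$.

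Next write $\lambda=\alpha\beta\gamma$ with rapid diagonal factors, and factor $\beta$ as $H\to C\to H$ with $C\in\Nuc(F)$. The vector $\sum\gamma_i\,e_i\otimes e_i$ and the functional $e_i\otimes e_j\mapsto\delta_{ij}\alpha_i$ give maps $\1\to C\otimes H$ and $H\otimes C\to\1$ which exhibit $\lambda$ as trace class. So every rapid operator is trace class, with auxiliary object in $\Nuc(F)$.

Given a generator $\rlim H_n$, factor $H_{2n}\to H_{2n+1}$ through $N_n\in\Nuc(F)$. The generator equals $\rlim N_n$. Each $N_n\to N_{n+1}$ factors through $H_{2n+1}\to H_{2n+2}$, and hence is trace class in $\Nuc(F)$.
\end{proof}

\subsection{The scales of a homology class}
A pointing $f$ in $\K$ is represented by a complex $(X,d)$ and a cycle $v\in X_0$. It is zero when $v$ lies in $dX_1$; lying in the closure is not enough.

\begin{defn}
For integers $0\le m\le n$, say that $f=(X,v)$ is \emph{visible on $[m,n]$} if there is a functional $\varphi\colon X_0\to F$, called a witness, with
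\[\varphi(v)=1,\qquad\|\varphi\|\le\rho^{2^m},\qquad\|\varphi d\|\le\rho^{-2^n}.\]
Put $S_r(f)=\{l\ge r: f\text{ is visible on }[l-r,l+r]\}$ and $\sigma(f)=\bigcap_{r\ge0}S_r(f)^*$.
\end{defn}

Visibility passes to subintervals, so $S_r(f)$ contains $S_{r+1}(f)$ and its translates by $\pm1$. Hence $\sigma(f)$ is a subflow of $\N^*$. By part (1) of the next lemma, it depends only on the pointing and not on the representative.

\begin{lem}\label{product}
Let $f=(X,v)$ and $f'=(X',v')$ be pointings in $\K$.
\begin{enumerate}
\item If $f'$ factors through $f$, then $\sigma(f')\subseteq\sigma(f)$.
\item We have $\sigma(f\otimes f')=\sigma(f)\cap\sigma(f')$.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), let $h\colon X\to X'$ be a chain map with $hv=v'+dw$, and let $\varphi'$ be a witness for $f'$ on $[m-1,n+1]$, where $m\le n$. If $m$ is large then $|\varphi'(hv)|\ge1/2$, and $\varphi=\varphi'h_0/\varphi'(hv)$ satisfies
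\[\|\varphi\|\le2\|h_0\|\rho^{2^{m-1}}\le\rho^{2^m},\qquad\|\varphi d\|\le2\|h_1\|\rho^{-2^{n+1}}\le\rho^{-2^n}.\]
So $S_{r+1}(f')\setminus S_r(f)$ is finite for each $r$.

For (2), one inclusion follows from (1). Let $\varphi$ and $\varphi'$ be witnesses for $f$ and $f'$ on $[m-1,n+1]$, where $1\le m\le n$. Extend $\varphi\otimes\varphi'$ by zero to a functional $\psi$ on $(X\otimes X')_0$. Then $\psi(v\otimes v')=1$ and $\|\psi\|\le\rho^{2^m}$. The only nonzero components of $\psi d$ are $\varphi d\otimes\varphi'$ and $\varphi\otimes\varphi'd$, so
\[\|\psi d\|\le2\rho^{2^{m-1}-2^{n+1}}\le\rho^{-2^n}.\]
Thus $S_{r+1}(f)\cap S_{r+1}(f')\subseteq S_r(f\otimes f')$.
\end{proof}

The following nilpotence criterion is the analytic core of the paper. The norms in its proof are instances of Peetre's $K$-functional~\cite{BL}.

\begin{prop}\label{analytic}
A pointing $f$ in $\K$ is $\otimes$-nilpotent if and only if $\sigma(f)=\emptyset$.
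\end{prop}
\begin{proof}
The zero cycle has no witnesses, so Lemma~\ref{product} gives the forward implication.

Suppose $\sigma(f)=\emptyset$, where $f=(X,v)$ and $v\neq0$. By compactness of $\N^*$ some $S_r(f)$ is finite, and after increasing $r$ it is empty. So $f$ is visible on no interval $[m,m+2r]$. Put $N=4^r$, and for $m\ge0$ define an equivalent norm on $X_0$ by
\[p_m(x)=\inf_{u\in X_1}\max\big(\rho^{2^m}\|x-du\|,\ \rho^{-N2^m}\|u\|\big).\]
We have $p_m(x)\le\rho^{2^m}\|x\|$ and $p_m(du)\le\rho^{-N2^m}\|u\|$. If $p_m(v)\ge2$, then \eqref{HB} would provide a witness on $[m,m+2r]$. Hence $p_m(v)<2$, and we may write $v=v_m+du_m$ with
\[\|v_m\|\le2\rho^{-2^m},\qquad\|u_m\|\le2\rho^{N2^m}.\]
Each $v_m$ is a cycle, and $d(u_{m+1}-u_m)=v_m-v_{m+1}$. Let $k=2N+2$ and set
\[w_m=\sum_{i+j=k-1}v_{m+1}^{\otimes i}\otimes(u_{m+1}-u_m)\otimes v_m^{\otimes j}\in(X^{\otimes k})_1.\]
Then $dw_m=v_m^{\otimes k}-v_{m+1}^{\otimes k}$, and
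\[\|w_m\|\le k\cdot2^{k-1}\rho^{-(k-1)2^m}\cdot4\rho^{2N2^m}=k\,2^{k+1}\rho^{-2^m}.\]
So $\sum_mw_m$ converges. As $v_m\to0$, its boundary is $v_0^{\otimes k}$, which represents $f^{\otimes k}$.
\end{proof}

For a pointing $f$ in $\Ind(\K)$, let $\sigma(f)$ be the intersection of the $\sigma(f_0)$ over all pointings $f_0$ in $\K$ through which $f$ factors. By Lemma~\ref{product}(1), if $f=\rlim f_i$ is a filtered colimit of pointings in $\K$, then $\sigma(f)=\bigcap\sigma(f_i)$.

\begin{cor}\label{condition1}
A set $\mc F$ of pointings in $\Ind(\K)$ is consistent if and only if $\sigma(\mc F)\neq\emptyset$.
\end{cor}
\begin{proof}
Let $\mc F_0$ be the set of pointings in $\K$ through which some member of $\mc F$ factors. As $\1$ is compact, $\mc F$ is consistent if and only if $\mc F_0$ is. By Lemma~\ref{product} and Proposition~\ref{analytic}, this holds if and only if the closed sets $\sigma(f_0)$, for $f_0\in\mc F_0$, have the finite intersection property. Their intersection is $\sigma(\mc F)$, and $\N^*$ is compact.
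\end{proof}

\subsection{Idempotent algebras}
Recall that a pointing $f\colon\1\to A$ is an \emph{idempotent algebra} if $f\otimes A$ is an equivalence. We now realise each $S^\circ$ by one. The algebras consist of sequences of moderate growth modulo negligible ones, in the manner of Colombeau~\cite{Col}. They are analogues of the idempotent algebras attached to intervals of primes in a valuation ring~\cite{BS}.

\begin{prop}\label{algebras}
For every $S\subseteq\N$ there is an idempotent algebra $f_S\colon\1\to A_S$ in $\Nuc(F)$ with $\sigma(f_S)=S^\circ$.
\end{prop}
\begin{proof}
If $S$ is finite take $A_S=0$, and if $S$ is cofinite take $A_S=\1$. Otherwise $S=\bigcup_{i\ge0}[m_i,n_i]$ with $n_i+2\le m_{i+1}$.

\emph{Construction.} For $k\ge0$ let $I_k=\{i:n_i-m_i\ge2k\}$. For $i\in I_k$ put
\[a_{i,k}=2^{m_i+k}\le b_{i,k}=2^{n_i-k}.\]
Let $R=\Z[q]$, with $q$ regarded as a variable. Let $P_{i,k}$ be the complex $R\to R$ in degrees $1$ and $0$ with differential $q^{a_{i,k}+b_{i,k}}$, pointed by $q^{a_{i,k}}$. Put $P_{i,k}=0$ for $i\notin I_k$. For $i\in I_{k+1}$, multiplication by $q^{a_{i,k}}$ in degree $0$ and by $q^{b_{i,k}/2}$ in degree $1$ is a pointed chain map $P_{i,k}\to P_{i,k+1}$. Since $b_{i,k}/2=b_{i,k+1}\ge a_{i,k}$,
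\begin{equation}\label{divisible}
\text{the transition map $P_{i,k}\to P_{i,k+1}$ is $q^{a_{i,k}}$ times a chain map.}
\end{equation}

Specialising to $q\in F$ and taking $\ell$-sums over $i$ gives complexes $X_k=(\ell(I_k)\to\ell(I_k))$, with cycles $v_k=(q^{a_{i,k}})_i$ and pointed chain maps $X_k\to X_{k+1}$. Both components of these maps are rapid, since the $i$th entry has absolute value at most $\rho^{-2^i}$. Hence $A_S=\rlim X_k$ is the cone of a map between generators of $\Nuc(F)$. Let $f_S$ be its pointing.

\emph{Scales.} We show that $\sigma(X_k,v_k)=S^\circ$ for each $k$. For $i\in I_k$, the $i$th coordinate functional multiplied by $q^{-a_{i,k}}$ is a witness on $[m_i+k,n_i-k]$. So $l\in S_r(X_k,v_k)$ whenever $[l-r-k,l+r+k]\subseteq S$, and $S^\circ\subseteq\sigma(X_k,v_k)$.

Now let $l\ge3$ with $l\notin S$. Then $v_k=du+v'$, where $u=(q^{-b_{i,k}})_{n_i<l}$ and $v'=(q^{a_{i,k}})_{m_i>l}$. Summing geometric series gives $\|u\|\le2\rho^{2^{l-1}}$ and $\|v'\|\le2\rho^{-2^{l+1}}$. A witness on $[l,l]$ would give
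\[1\le2\rho^{2^{l-1}-2^l}+2\rho^{2^l-2^{l+1}}\le4\rho^{-2^{l-1}}<1.\]
So the subflow $\sigma(X_k,v_k)$ lies in $S^*$, and hence in $S^\circ$.

\emph{Idempotence.} All the homotopies below are defined over $R$, by matrices of bounded size whose entries are $0$ or $\pm q^j$ with $j\ge0$. They therefore assemble into bounded operators on the $\ell$-sums.

Write $X_k\otimes X_k=\Delta_k\oplus O_k$, where $\Delta_k$ is the $\ell$-sum of the $P_{i,k}\otimes P_{i,k}$ and $O_k$ is that of the $P_{i,k}\otimes P_{j,k}$ with $i\neq j$. If $i<j$ lie in $I_k$, then
\[a_{j,k}\ge2^{n_i+2}\ge a_{i,k}+b_{i,k},\]
so $q^{a_{j,k}}$ acts null-homotopically on $P_{i,k}$. By \eqref{divisible} and symmetry, $O_k\to O_{k+1}$ is null-homotopic. Thus the projection $A_S\otimes A_S\to\rlim\Delta_k$ is an equivalence.

It remains to see that the cones of the composites $X_k\xrightarrow{v_k\otimes X_k}X_k\otimes X_k\to\Delta_k$ have zero colimit. The $k$th cone is the $\ell$-sum of the $C_{i,k}\otimes P_{i,k}$, where $C_{i,k}$ is the cone of the pointing of $P_{i,k}$. Omitting indices, $C$ is the complex $(q^a,q^{a+b})\colon R^2\to R$. The basis $(1,0)$, $(-q^b,1)$ splits it as
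\[C=(R\xrightarrow{q^a}R)\oplus\Sigma R.\]
The transition maps respect this splitting, and act by $q^{b/2}$ on $\Sigma R$.

On $(R\xrightarrow{q^a}R)\otimes P$, the transition map is $q^a$ times a chain map by \eqref{divisible}, and $q^a$ acts null-homotopically on the source. On $\Sigma R\otimes P$, the transition from stage $k$ to stage $k+2$ is $q^{b_{i,k}/2}$ times a chain map. For $i\in I_{k+2}$ we have
\[b_{i,k}/2=2b_{i,k+2}\ge a_{i,k+2}+b_{i,k+2},\]
so this scalar acts null-homotopically on the target. For other $i$ the target is zero. Hence all two-step transition maps between the cones are null-homotopic, as required.
\end{proof}

\subsection{Comparing the homological spectrum and the minimal subflows}
We can now put these results together.

\begin{thm}\label{main}
There is a homeomorphism $\Phi\colon\hspec{\Nuc(F)}\to\Min(\N^*)$ such that, for every pointing $f$,
\[\mc P\in\supp(f)\iff\Phi(\mc P)\subseteq\sigma(f).\]
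In particular $\Nuc(F)$ has $2^{2^{\aleph_0}}$ homological primes. The supports of the idempotent algebras $A_S$ form a basis of closed sets.
\end{thm}
\begin{proof}
Condition (1) of Proposition~\ref{recognition} is Corollary~\ref{condition1}. Every subflow is an intersection of sets $S^\circ$, so Proposition~\ref{algebras} gives both condition (2) and the last assertion.
\end{proof}

\begin{cor}
For any two distinct homological primes $\mc P$ and $\mc P'$ of $\Nuc(F)$, there are idempotent algebras $A$ and $A'$ with $A\otimes A'=0$ such that $\mc P$ consists of $A$-modules and $\mc P'$ consists of $A'$-modules.
\end{cor}
\begin{proof}
The disjoint closed sets $\Phi(\mc P)$ and $\Phi(\mc P')$ are separated by a clopen set $S^*$ containing the first. Take $A=A_S$ and $A'=A_{\N\setminus S}$. The unit of the algebra $A\otimes A'$ is $\otimes$-nilpotent by Corollary~\ref{condition1}, so $A\otimes A'=0$.

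Let $J$ be the fibre of $f_S$, so that $A\otimes J=0$. For $M\in\mc P$ we have $J\otimes M\in\mc P\subseteq\sD(f_S)$, so $J\otimes M$ is a pure subobject of $0$. Hence $J\otimes M=0$ and $M\simeq A\otimes M$. The same argument applies to $\mc P'$.
\end{proof}

\section{An example: coherent analytic sheaves}\label{sec:example}
We finish by applying Section~\ref{sec:pointings} in Balmer's original setting. Let $M$ be a connected complex manifold, assumed Hausdorff and second countable. Let $\Coh(M)$ be the category of complexes of $\mc O_M$-modules with bounded coherent cohomology. Its objects are locally perfect, and $\T=\Ind(\Coh(M))$ is rigidly-compactly generated. So Section~\ref{sec:cg} applies.

We quote Hyslop's theorem~\cite{Hys}. Consider an essentially small, idempotent complete, $\Q$-linear stable symmetric monoidal category in which every object is dualisable and is killed by some Schur functor. Then its comparison map $\phi$ is bijective.

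\begin{thm}\label{manifold}
The comparison map $\phi$ for $\Coh(M)$ is bijective if and only if $M$ is compact. If $M$ is not compact, then $\Min(\N^*)$ injects into a fibre of $\phi$.
\end{thm}
\begin{proof}
Suppose $M$ is compact and $Z\in\Coh(M)$. There are an integer $r$ and a finite open cover, on each member of which $Z$ is a complex of free modules of total rank at most $r$. The Schur functor of the $(r+1)\times(r+1)$ square kills $Z$ locally, and hence globally. So Hyslop's theorem applies.

Now suppose $M$ is not compact. Then $\dim M\ge1$, and there is a closed discrete set of distinct points $x_0,x_1,\dots$ in $M$. Choose local coordinates $(t,z)$ centred at each $x_s$, where $z$ stands for all coordinates but the first. Setting $z=0$ gives a ring map from $\mc O_{x_s}$ to $\Lambda=\C[[t]]$, and so a tensor functor
\[\Coh(M)\to\mathsf D(\Lambda),\qquad Z\mapsto Z_s=Z_{x_s}\otimes^{\mathsf L}_{\mc O_{x_s}}\Lambda.\]
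Each $Z_s$ is a finite sum of shifts of modules $\Lambda$ and $\Lambda/t^e$. Fix a non-principal ultrafilter on the indices $s$, to which `almost all' will refer, and put
\[\mathfrak p=\{Z:\text{there is an $e$ such that $t^e$ acts as zero on $Z_s$ for almost all $s$}\}.\]

We use three kinds of pointing.
\begin{enumerate}
\item For $Z\notin\mathfrak p$, take the coevaluation $c_Z\colon\1\to Z^\vee\otimes Z$. If $\mc P\in\supp(c_Z)$, then $Z\otimes N\neq0$ for each nonzero $N\in\mc P$, so $Z\notin\phi(\mc P)$ by \eqref{phi}.
\item For $Z\in\mathfrak p$, take the map $\xi_Z$ from $\1$ to the cone of the evaluation $Z\otimes Z^\vee\to\1$. We have $\xi_Z\otimes Z=0$. If $\mc P\in\supp(\xi_Z)$ and $N\in\mc P$, then $\xi_Z\otimes Z\otimes N$ is both zero and pure. So $Z\otimes N=0$, and $Z\in\phi(\mc P)$.
\item For $S\subseteq\N$, take the coherent sheaf supported on the points $x_s$ whose stalk at $x_s$ is
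\[\bigoplus_{[m,n]\subseteq S\cap[0,s]}\mc O_{x_s}/(t^{2^m+2^n},z),\]
and let $g_S$ be its section with components $t^{2^m}$.
\end{enumerate}
For $L\in\Min(\N^*)$, let $\mc F_L$ consist of all pointings of the first two kinds, together with the $g_S$ for which $L\subseteq S^*$. Any prime in $\supp(\mc F_L)$ lies over $\mathfrak p$.

We claim that $\mc F_L$ is consistent. Take $f_1,\dots,f_k\in\mc F_L$. Choose an $e$ as in the definition of $\mathfrak p$ which works for all factors of the second kind. Let $S'$ be the intersection of the sets $S$ occurring in factors of the third kind. Then $L\subseteq(S')^\circ$, so $S'$ contains arbitrarily long intervals. We can therefore choose $[m,n]\subseteq S'$ such that $a=2^m$ and $b=2^n$ satisfy $a\ge e$ and $b>ka$. We check that, for almost all $s$, the pointing $t^a\colon\Lambda\to\Lambda/t^b$ factors through each $(f_i)_s$.
\begin{enumerate}
\item If $Z\notin\mathfrak p$, then for almost all $s$ some shift of $\Lambda$, or of $\Lambda/t^j$ with $j\ge b$, is a summand of $Z_s$. After base change to $\Lambda/t^b$, a shift of the unit is a summand of $Z_s$, and so the coevaluation splits. Thus the pointing $1\colon\Lambda\to\Lambda/t^b$ factors through $(c_Z)_s$, and hence so does $t^a$.
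\item If $Z\in\mathfrak p$, then for almost all $s$ the evaluation of $Z_s$ is killed by $t^a$. So $t^a\colon\Lambda\to\Lambda$ factors through $(\xi_Z)_s$.
\item For $g_S$ and $s\ge n$, project to the summand indexed by $[m,n]$, pass to its zeroth homology $\Lambda/t^{a+b}$, and reduce modulo $t^b$.
\end{enumerate}
For such an $s$, the multiplication of $\Lambda/t^b$ carries $(f_1\otimes\dots\otimes f_k)_s$ to $t^{ka}$, which is nonzero. This proves the claim. By Theorem~\ref{nss} we may choose a prime $\mc P_L\in\supp(\mc F_L)$.

It remains to show that these primes are distinct. First, $g_S\otimes g_{\N\setminus S}=0$ for every $S$. Indeed its target is supported on a closed discrete set, so this can be checked on stalks, one pair of summands at a time. The two indexing intervals are disjoint, say $[m,n]$ and $[m',n']$ with $n<m'$. The second pointing is divisible by $t^{2^{m'}}$, and this element kills the first summand because $2^{m'}\ge2^m+2^n$.

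If $L\neq L'$, choose $S$ with $L\subseteq S^*$ and $L'\subseteq(\N\setminus S)^*$. Then $\mc F_L\cup\mc F_{L'}$ contains both $g_S$ and $g_{\N\setminus S}$, so it is inconsistent. Hence $\mc P_L\neq\mc P_{L'}$.
\end{proof}

\begin{rem}
A pair of pointings with zero tensor product is also the obstruction used in~\cite{Cou}, following the criterion in~\cite[Theorem A.1]{BalSupp}. There the relation is imposed freely. Here it holds between sections of torsion sheaves, and it arises from comparing orders of vanishing.
\end{rem}

\end{document}
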